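# The semiclassical limit of Liouville theory in positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacoin, Rhodes and Vargas determined the semiclassical limit of Liouville conformal field theory on the sphere in negative curvature. They left open the case of positive curvature, including that of quantum spheres. We settle it for cone angles below $2\pi$: throughout Troyanov's range, for two-pointed quantum spheres, and for the ordinary quantum sphere, which converges to the round sphere. We prove a large-deviation principle and Gaussian fluctuations in each case. In Troyanov's range we also expand the correlation functions to all orders.

## 1. Introduction

### 1.1 Previous results

In negative curvature, Lacoin, Rhodes and Vargas [LRV] proved large deviations, Gaussian fluctuations and one-loop asymptotics as $\gamma\to0$. They left positive curvature and the quantum spheres of [DMS] as conjectures [LRV, §2.3]. There the chaos mass carries a large positive power instead of a negative one, and their integrability argument fails. The physics predictions go back to Zamolodchikov [Za]. The later works [Ce, GKS] treat boundaries and higher dimensions, again in nonpositive curvature.

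In positive curvature, Fan and Tu [FT] proved concentration and large deviations for quantum *disks* of weight $W\in(0,2)$. They do not treat spheres, fluctuations or order-one asymptotics. Their range also excludes $W=2$, the analogue of the ordinary quantum sphere.

Two other lines of work concern the moment $\mathbb E Z^p$ defined below. For three insertions it is given by the DOZZ formula [KRV]. For integer $p$ it is the partition function of an attractive logarithmic gas, whose leading order is classical [CLMP, Ki]. On the flat torus, Grotto [Gr] found the order-one limit for this gas at weak coupling. Delgadino, Gvalani and Rosenzweig [DGR] proved an order-one bound there below the log-HLS threshold, and announce determinant asymptotics.

### 1.2 Setting

Let $\sigma$ be the uniform probability measure on the unit sphere $S^2\subset\mathbb R^3$, and write $\rho(g)=\int g\,d\rho$. Let
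$$H=\{h\in H^1(S^2):\sigma(h)=0\},\qquad \|h\|^2=\frac1{2\pi}\int|\nabla h|^2\,d\mathrm{vol}.$$
Under $\mathbb P$, let $X$ be the Gaussian free field (GFF) with Cameron–Martin space $H$. Its covariance is $G(x,y)=-\log|x-y|+\log2-\frac12$. Write $G\rho=\int G(\cdot,y)\rho(dy)$. Let $M^\rho={:}e^{\gamma X}{:}\,\rho$ be the Gaussian multiplicative chaos with base measure $\rho$.

Fix distinct points $z_1,\dots,z_n$ and nonzero numbers $\chi_i<2$ such that $\beta:=4-\sum_i\chi_i>0$. Put
$$w=e^{\sum_i\chi_iG(\cdot,z_i)},\qquad m=w\sigma,\qquad Z=M^m(1),\qquad p=1+\beta/\gamma^2,$$
$$u=\gamma X+\log w-\log Z,\qquad \nu=M^m/Z,\qquad \mathbb L=Z^p\,\mathbb P .$$

The Liouville field with insertions $\chi_i/\gamma$ is $X+\gamma^{-1}\log w+c$ under $e^{-\gamma pc}dc\,d\mathbb P$ [DKRV, LRV]. In terms of the area $A=e^{\gamma c}Z$, this measure is $\gamma^{-1}A^{-p-1}dA\,d\mathbb L$. So under $\mathbb L$, the unit-area Liouville field is $u/\gamma$ and its area measure is $\nu$. The unit-area correlation function is an explicit multiple of $\mathbb EZ^p$.

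We regard $(u,\nu)$ as a point of $\mathcal E=H^{-1}(S^2)\times\mathcal P(S^2)$, with the weak topology on probability measures. Möbius maps act by
$$\psi^*(u,\nu)=\big(u\circ\psi+(2+\gamma^2/2)\log|\psi'|,\ \nu\circ\psi\big),$$
where $|\psi'|$ is measured in the round metric.

Set $\beta_c=2\min\{2,2-\chi_1,\dots,2-\chi_n\}$ and $a=\beta/4$. Use cylinder coordinates $(t,\theta)$ with $x_3=\tanh t$. We consider three cases, each with a function $f$ satisfying $|f|\le1$.

- **(T) Troyanov's range** [Tr2]: $\beta<\beta_c$. Put $f=0$.
- **(F) Footballs:** $n=2$, the points are the poles, and $\chi_1=\chi_2\in(0,2)$. Put $f=\tanh(at)$.
- **(R) The round case:** $n=0$. Put $f(x)=x\in\mathbb R^3$.

Call $\nu$ *balanced* if $\nu(f)=0$.

In case (T), $\mathbb L$ is finite for small $\gamma$. We let $\mathbb Q_\gamma$ be the normalized law of $(u,\nu)$.

Cases (F) and (R) are critical: $\beta=\beta_c$, and $\mathbb L$ is infinite. The corresponding probability laws are the unit-area quantum spheres of [DMS]. In (F) this is the two-pointed sphere with singularities $\chi_1/\gamma$, marked at the poles. In (R) it is the ordinary quantum sphere, without marked points. Each has a balanced embedding, unique up to a rotation (§3). We let $\mathbb Q_\gamma$ be the law of $(u,\nu)$ in this embedding, with the rotation chosen uniformly.

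The classical objects are, for $h\in H$,
$$\mathcal A(h)=m(e^h),\qquad u_h=h+\log w-\log\mathcal A(h),\qquad \mu_h=e^{u_h}\sigma,$$
$$J(h)=\tfrac12\|h\|^2-\beta\log\mathcal A(h).$$
Let $J_*=\inf J$, and let $\mathcal M$ be the set of minimizers $h$ for which $\mu_h$ is balanced.

A function $h$ is critical for $J$ exactly when $h=\beta G\mu_h$. Equivalently, the conformal metric with area measure $\pi\beta\mu_h$ has curvature one and cone angles $\pi(2-\chi_i)$. For such $h$, let $\lambda_1\le\lambda_2\le\cdots$ be the nonzero eigenvalues of the Friedrichs Laplacian of this metric. Let $\varphi_j$ be corresponding eigenfunctions, orthonormal in $L^2(\pi\beta\mu_h)$.

Call the data *convex* if every $\chi_i>0$, that is, if all cone angles are below $2\pi$. This includes (F) and (R).

### 1.3 Results

All limits are as $\gamma\to0$.

**Theorem 1 (large deviations).** In cases (T), (F) and (R), the laws $\mathbb Q_\gamma$ satisfy a large-deviation principle (LDP) on $\mathcal E$ with speed $\gamma^{-2}$. The rate function is good. It equals $J(h)-J_*$ at $(u_h,\mu_h)$ when $\mu_h$ is balanced, and is infinite elsewhere.

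For convex data $\mathcal M$ is a single point, so $(u,\nu)$ converges in probability to the corresponding pair $(u_*,\mu_*)$. In (F), $\mu_*=\frac a{4\pi}\operatorname{sech}^2(at)\,dt\,d\theta$. In (R), $\mu_*=\sigma$.

**Theorem 2 (fluctuations).** For convex data in any of the three cases, under $\mathbb Q_\gamma$,
$$\frac{u-u_*}{\gamma}\ \Longrightarrow\ \sqrt{2\pi}\sum_{\lambda_j>2}\frac{\zeta_j\,\varphi_j}{\sqrt{\lambda_j-2}}\qquad\text{in }H^{-1}(S^2),$$
where the $\zeta_j$ are independent standard Gaussians. In (R), the sum runs over the spherical harmonics of degree at least two.

**Theorem 3 (expansion to all orders).** In case (T), suppose that the data are convex, or more generally that no minimizer has $2$ as an eigenvalue. Then $\mathcal M$ is finite, and there are constants $c_j$ such that for every $\ell$,
$$\mathbb EZ^p=e^{-J_*/\gamma^2}\Big(\sum_{j<\ell}c_j\gamma^{2j}+O(\gamma^{2\ell})\Big).$$
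The leading coefficient is
$$c_0=\sum_{h\in\mathcal M}\mathcal A(h)\,e^{-\|h\|^2/(2\beta)}\prod_j\Big[\Big(1-\frac2{\lambda_j(h)}\Big)e^{2/\lambda_j(h)}\Big]^{-1/2}.$$

Two-pointed spheres are often given in the *maximum embedding*, where the circle average of the field on the cylinder is largest at $t=0$. The limit is the same there, but the fluctuations are larger and are not Gaussian.

**Theorem 4 (maximum embedding).** In case (F), in the maximum embedding, $(u,\nu)\to(u_*,\mu_*)$ in probability and
$$\gamma^{-2/3}(u-u_*)\ \Longrightarrow\ -2a^{-1/3}\,\mathsf C\,\tanh(at)\qquad\text{in }H^{-1}(S^2).$$
Here $\mathsf C=\operatorname{argmax}_s(\mathsf B_s-s^2)$ has Chernoff's law, with $\mathsf B$ a standard two-sided Brownian motion.

Combining our estimates with a theorem of Kavvadias on the planar GFF gives convergence of distances.

**Corollary 5.** In case (R), under $\mathbb Q_\gamma$, the $\gamma$-Liouville quantum gravity (LQG) metric, deterministically normalized, converges uniformly in probability to the round distance. Hence the unit-area quantum sphere converges to the round sphere in the Gromov–Hausdorff–Prokhorov sense.

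If some cone angle exceeds $2\pi$ and some minimizer has eigenvalue $2$, we obtain only Theorem 1.

### 1.4 Method

We take from [FT] the idea of controlling chaos at moments of order $\gamma^{-2}$ by hypercontractivity and a collision bound. The resulting joint LDP for the field and its mass (§4.1) follows their scheme. We add two ingredients.

First, we use hypercontractivity at every order between $2$ and $\gamma^{-2}$, with a cutoff that captures the first Wiener chaos exactly. The high modes then have size $\gamma^2$ and truncated exponential moments of arbitrarily high order. This gives the missing uniform integrability.

Second, we show that a balanced chaos measure has moments beyond the usual threshold. This is a probabilistic form of Aubin's improved Moser–Trudinger inequality [Au], and it handles the critical cases.

## 2. Two estimates for the chaos

Let $\rho$ be $m$ times a positive continuous function. Since $w\in L^s$ for some $s>1$, we can fix $\gamma_0\in(0,1]$ with $\iint e^{\gamma_0^2|G|}dm\,dm<\infty$. Assume $\gamma\le\gamma_0/2$.

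Given an orthonormal basis $(e_j)$ of $H$ consisting of continuous functions, put
$$\xi_j=\langle X,e_j\rangle,\qquad X_N=\sum_{j\le N}\xi_je_j,\qquad v_N=\sum_{j\le N}e_j^2 .$$
Let $\mathcal F_N$ be generated by $\xi_1,\dots,\xi_N$.

The measure $M^\rho$ is almost surely nonzero and nonatomic. We use the following standard facts [Ja, BP], where $g$ is bounded.

- **(G1)** $M^\rho(g)=\sum_{j\ge0}\gamma^jY_j(g)$, where $Y_j(g)=\frac1{j!}\int g\,{:}X^j{:}\,d\rho$ lies in the $j$th Wiener chaos. The series converges in $L^2$, also at $\gamma=\gamma_0$.
- **(G2)** $\mathbb E[M^\rho(g)\mid\mathcal F_N]=\rho\big(g\,e^{\gamma X_N-\gamma^2v_N/2}\big)$.
- **(G3)** For continuous $h\in H$, replacing $X$ by $X+h/\gamma$ replaces $M^\rho$ by $M^{e^h\rho}$.
- **(G4)** $\mathbb E\prod_{i=1}^qM^\rho(U_i)=\int_{U_1\times\dots\times U_q}e^{\gamma^2\sum_{i<j}G(x_i,x_j)}\,d\rho^{\otimes q}$.

**Lemma 2.1 (high modes).** Let $g:S^2\to\mathbb R^d$ be bounded, and put $D_N=M^\rho(g)-\mathbb E[M^\rho(g)\mid\mathcal F_N]$.

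(a) There are $\varepsilon_N\to0$, independent of $\gamma$, such that $\mathbb P(|D_N|>\delta)\le(\varepsilon_N/\delta)^{\gamma_0^2/\gamma^2}$ for all $\delta>0$.

(b) Suppose $Y_1(g)$ is $\mathcal F_N$-measurable for large $N$. Then for every $K$ and all sufficiently large $N$,
$$\sup_\gamma\ \mathbb E\big[e^{K|D_N|/\gamma^2};\,|D_N|\le1\big]<\infty .$$

(c) For fixed $q$ and $\ell$, $\ \|M^\rho(g)-\sum_{j<\ell}\gamma^jY_j(g)\|_{L^q}=O(\gamma^\ell)$.

*Proof.* We take $d=1$; in general, add the norm bounds below over the components. Nelson's hypercontractivity theorem [Ja, Ch. 5] gives
$$\Big\|\sum_jF_j\Big\|_{L^q}^2\le\sum_jq^j\|F_j\|_{L^2}^2\qquad(q\ge2)$$
when $F_j$ lies in the $j$th chaos. Together with (G1), this proves (c).

Conditioning on $\mathcal F_N$ preserves each chaos. Put $F_j=Y_j(g)-\mathbb E[Y_j(g)\mid\mathcal F_N]$ and $\varepsilon_N^2=\sum_j\gamma_0^{2j}\|F_j\|_{L^2}^2$. By martingale convergence at the parameter $\gamma_0$, we have $\varepsilon_N\to0$. If $F_j=0$ for $j<j_0$, then
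$$\|D_N\|_{L^q}\le\varepsilon_N\,(\gamma^2q/\gamma_0^2)^{j_0/2},\qquad 2\le q\le\gamma_0^2/\gamma^2 .$$
Markov's inequality with $q=\gamma_0^2/\gamma^2$ gives (a).

In (b) we have $j_0=2$. Taking $q=\gamma_0^2y$ gives
$$\mathbb P(|D_N|>\gamma^2y)\le\varepsilon_N^{\gamma_0^2y},\qquad 2\gamma_0^{-2}\le y\le\gamma^{-2}.$$
Integrating this tail proves (b) as soon as $e^K\varepsilon_N^{\gamma_0^2}<1$. ∎

**Lemma 2.2 (moments of nearly balanced chaos).** In each of the three cases there are $\beta'>\beta$ and $C$ such that, for small $\gamma$,
$$\mathbb E\big[Z^{\beta'/\gamma^2};\,|\nu(f)|\le\tfrac12\big]\le e^{C/\gamma^2}.$$

*Proof.* Let $q$ be a positive integer with $\gamma^2q\le s$. By convexity of the exponential,
$$e^{\gamma^2\sum_{i<j}G(x_i,x_j)}\le\frac1q\sum_{i=1}^q\prod_{j\ne i}e^{s|G(x_i,x_j)|/2}.$$
Hence (G4) gives
$$\mathbb E\,M^m(U)^q\le K_s(U)^q,\qquad K_s(U)=\sup_x\int_Ue^{s|G(x,y)|/2}\,m(dy).\tag{1}$$
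A ball of radius $r$ has $m$-measure at most $Cr^{\beta_c/2}$, so $K_s(U)<\infty$ for $s<\beta_c$. If $U$ stays away from the $z_i$, then $K_s(U)<\infty$ for $s<4$.

If $U$ and $V$ are at positive distance, $G$ is bounded on $U\times V$. Therefore
$$\mathbb E\big[M^m(U)^qM^m(V)^q\big]\le e^{C\gamma^2q^2}K_s(U)^qK_s(V)^q.\tag{2}$$
When finite, the bounds (1) and (2) are $e^{O(\gamma^{-2})}$. We may round exponents up, since $x^r\le1+x^{r'}$ for $0\le r\le r'$.

*Case (T).* Take $\beta<\beta'<s<\beta_c$, and use (1) with $U=S^2$ and $q=\lceil\beta'/\gamma^2\rceil$.

*Case (R).* If $|\nu(f)|\le\frac12$, then
$$\iint|x-y|^2\,d\nu\,d\nu=2-2|\nu(f)|^2\ge\tfrac32 .$$
Since $|x-y|\le2$, it follows that $\nu^{\otimes2}(|x-y|\ge1)\ge\frac16$. Fix a finite partition of $S^2$ into cells of diameter at most $\frac14$. Some pair of cells $U,V$ at distance at least $\frac12$ then has $\nu(U)\nu(V)\ge c$, for a fixed $c>0$. For this pair, $Z^{2q}\le c^{-q}M^m(U)^qM^m(V)^q$. Sum (2) over such pairs, with $q=\lceil3/\gamma^2\rceil$. This proves the claim with $\beta'=6$.

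*Case (F).* Let $U=\{f\ge\frac34\}$ and $V=\{f\le-\frac34\}$, and let $U_0$ be the band between them. If $|\nu(f)|\le\frac12$, then $\frac34\nu(U)-(1-\nu(U))\le\frac12$, so $\nu(U)\le\frac67$. Likewise $\nu(V)\le\frac67$. Thus either $\nu(U_0)\ge\frac1{14}$, or both $\nu(U)$ and $\nu(V)$ are at least $\frac1{14}$. Consequently
$$Z^{2q}\le14^{2q}\big(M^m(U_0)^{2q}+M^m(U)^qM^m(V)^q\big).$$
Take $\beta<\beta'<\min(4,2\beta)$ and $q=\lceil\beta'/(2\gamma^2)\rceil$. Since $\beta_c=\beta$, (1) bounds the first term and (2) bounds the second. ∎

It follows that for every $K$ there is an $R$ such that, for small $\gamma$,
$$\mathbb L\big(|\nu(f)|\le\tfrac12,\ Z\notin[R^{-1},R]\big)\le R^{-p}+R^{\,p-\beta'/\gamma^2}e^{C/\gamma^2}\le e^{-K/\gamma^2}.\tag{3}$$

## 3. Classical geometry and gauge fixing

### 3.1 Critical points

By the Moser–Trudinger inequality and Rellich's theorem, $h\mapsto m(ge^h)$ is smooth and sequentially weakly continuous on $H$ for each bounded $g$. Each $\mu_h$ has a density in some $L^s$ with $s>1$. So $G(g\mu_h)$ is a continuous element of $H$, and in particular critical points are continuous.

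At a critical point $h$ we have $\langle h,k\rangle=\beta\mu_h(k)$ for all $k\in H$. Hence
$$J(h+k)-J(h)=\tfrac12\|k\|^2-\beta\log\mu_h\big(e^{k-\mu_h(k)}\big).\tag{4}$$
The functions $\tilde e_j=\sqrt{2\pi/\lambda_j}\,(\varphi_j-\sigma(\varphi_j))$ form an orthonormal basis of $H$, and
$$\beta\operatorname{Cov}_{\mu_h}(\tilde e_i,\tilde e_j)=\frac2{\lambda_j}\,\delta_{ij}.\tag{5}$$
Thus the Hessian of $J$ at $h$ has eigenvalues $1-2/\lambda_j$.

We quote the following results. Note that convex data in case (T) have $n\ge3$.

- **(C1)** For $n\ge3$ and convex data, there is at most one conformal metric of curvature one with the given cone points and angles [LT]. In (F), such metrics are the dilates of the football with area measure $\pi\beta\mu_*$ [Tr1]. In (R), they are the Möbius images of the round metric.
- **(C2)** For $n\ge3$ and convex data, $\lambda_1>2$ [MZ, Prop. 3]. For the metric of $\mu_*$ in (F) and (R), $\lambda_1=2$ and the eigenspace is spanned by the components of $f$. (The football spectrum is computed in [MZ].)

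### 3.2 Symmetry in cases (F) and (R)

Let $\Gamma$ be the Möbius group in (R), and its subgroup fixing both poles in (F). For $\psi\in\Gamma$, the function $\log(d\psi^*m/dm)$ is smooth. So $\psi^*\mu_h=\mu_{h^\psi}$ for a unique $h^\psi\in H$. We claim that
$$J(h^\psi)=J(h).\tag{6}$$
Let $h_0$ be the critical point corresponding to $\mu_*$. Then $J$ is constant on the smooth connected family of critical points $h_0^\psi$. The right side of (4) is unchanged when $\mu_{h_0}$ and $k$ are both pulled back by $\psi$. This proves (6).

Let $b\in\mathbb R^3$ in (R). In (F), let $b\in\mathbb R$, identified with the vertical axis. Let $\psi_b\in\Gamma$ be the time-one gradient flow of $x\mapsto b\cdot x$ on $S^2$. In cylinder coordinates directed along $b$, it is the translation $t\mapsto t+|b|$. Every element of $\Gamma$ can be written uniquely as $\mathsf r\circ\psi_{-b}$, with $\mathsf r\in\Gamma$ a rotation.

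For nonatomic $\nu$, there is a unique $b=b(\nu)$ such that $\psi_b^*\nu$ is balanced, that is, $\nu(f\circ\psi_{-b})=0$. In (F) this follows from monotonicity in $b$. In (R) it is the existence and uniqueness of the conformal barycenter [DE]. Since $|f-f\circ\psi_{-b}|\le|b|$,
$$|\nu(f)|\le|b(\nu)|.\tag{7}$$

The map $(\nu,b)\mapsto\nu(f\circ\psi_{-b})$ and its $b$-derivative are jointly continuous. At $b=0$ the derivative is $-a\,\nu(\mathrm{Id}-ff^{\mathsf T})$, which is invertible for nonatomic $\nu$. By the implicit function theorem, $b(\cdot)$ is continuous at every balanced nonatomic measure.

Under $\mu_*$, the components of $f$ are uncorrelated and uniform on $[-1,1]$, so $\mu_*(ff^{\mathsf T})=\frac13\mathrm{Id}$. Therefore
$$b(\nu)=\frac3{2a}\,\nu(f)+o(|\nu(f)|)\qquad\text{as }\nu\to\mu_*.\tag{8}$$

We use the uniform embedding theorem of Ang, Holden and Sun [AHS, Theorem 1.2 and Appendix B]. Disintegrated over area as in §1.2, it reads as follows.

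> The law of $(u,\nu)$ under $\mathbb L$ is a constant multiple of the law of $\psi^*(u^0,\nu^0)$. Here $(u^0,\nu^0)$ is any embedding of the unit-area quantum sphere, and $\psi$ is sampled independently from Haar measure on $\Gamma$.

In case (T), set $b\equiv0$ and $\psi_0=\mathrm{id}$. In all cases, let $\Omega_r=\{|b(\nu)|\le r\}$.

**Lemma 3.1 (gauge fixing).** For small $\gamma$ and every $r>0$, we have $0<\mathbb L(\Omega_r)<\infty$. Under $\mathbb L(\,\cdot\mid\Omega_r)$, the pair $\psi_{b(\nu)}^*(u,\nu)$ has law $\mathbb Q_\gamma$.

*Proof.* In (T), this follows from Lemma 2.2 and the definition of $\mathbb Q_\gamma$.

Otherwise, take $(u^0,\nu^0)$ with law $\mathbb Q_\gamma$ and write $\psi=\mathsf r\circ\psi_{-b}$. By left invariance, Haar measure is the product of the uniform law of $\mathsf r$ and a Radon measure of full support in $b$. The pair $\mathsf r^*(u^0,\nu^0)$ is balanced, has law $\mathbb Q_\gamma$, and is independent of $b$. Finally, $b(\psi^*\nu^0)=b$ and $\psi_b^*\psi^*(u^0,\nu^0)=\mathsf r^*(u^0,\nu^0)$. ∎

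We will take $r=\frac12$ for large deviations and $r=\gamma$ for fluctuations.

## 4. Proof of Theorem 1

### 4.1 The LDP under $\mathbb P$

We claim that $(\gamma X,M^m)$ satisfies an LDP with speed $\gamma^{-2}$ and a good rate function. The rate is $\frac12\|h\|^2$ at $(h,e^hm)$ and is infinite elsewhere. We metrize weak convergence of finite measures by $\sum_j2^{-j}\min\{1,|\rho(g_j)-\rho'(g_j)|\}$, where $(g_j)$ is dense in $C(S^2)$.

By the Gaussian LDP, $\gamma X$ has good rate $\frac12\|h\|^2$ in $H^{-1}$. Take the $e_j$ to be spherical harmonics, and let $\Pi_N$ be the projection on the first $N$ of them. The maps $T_N(h)=(h,e^{\Pi_Nh}m)$ are continuous on $H^{-1}$.

If $h_N\rightharpoonup h$ in $H$, then $\Pi_Nh_N\rightharpoonup h$. By weak compactness and weak continuity, $T_N(h)\to(h,e^hm)$ uniformly on balls of $H$.

For continuous $g$, (G2) gives
$$|M^m(g)-m(ge^{\gamma X_N})|\le|D_N|+C_{N,g}\,\gamma^2e^{\gamma\|X_N\|_\infty}.$$
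The last term exceeds $\delta$ only if $\gamma\|X_N\|_\infty\ge\log\big(\delta/(C_{N,g}\gamma^2)\big)$. For fixed $N$, this event has logarithmic rate $-\infty$. With Lemma 2.1(a), this shows that the $T_N(\gamma X)$ are exponentially good approximations of $(\gamma X,M^m)$. The extended contraction principle [DZ, Theorem 4.2.23] proves the claim.

### 4.2 The weight

The pair $(u,\nu)$ is a continuous function of $(\gamma X,M^m)$ on $\{Z>0\}$. Let $\mathcal O\subset\mathcal E$ be an open set containing $(u_h,\mu_h)$. Restricting to the event that $Z$ is close to $\mathcal A(h)$ gives
$$\liminf\gamma^2\log\mathbb L((u,\nu)\in\mathcal O)\ge-J(h).\tag{9}$$

Let $\mathcal C\subset\{|\nu(f)|\le\frac12\}$ be closed. Use (3) to restrict to $Z\in[R^{-1},R]$. Cover this range by finitely many short closed intervals, and apply the LDP upper bound on each. This gives
$$\limsup\gamma^2\log\mathbb L((u,\nu)\in\mathcal C)\le-\inf\{J(h):(u_h,\mu_h)\in\mathcal C\}.\tag{10}$$

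The argument for (9) also applies with the exponent $\beta'/\gamma^2$. Comparing with Lemma 2.2 gives $\beta'\log\mathcal A(h)\le\frac12\|h\|^2+C$ whenever $|\mu_h(f)|<\frac12$. For such $h$,
$$J(h)\ge\tfrac12(1-\beta/\beta')\|h\|^2-C.\tag{11}$$

By (11), the sublevel sets of $J$ among balanced $h$ are weakly compact. So the rate function in Theorem 1 has compact sublevel sets. By (6), the infimum of $J$ over balanced $h$ is $J_*$, and hence $\mathcal M\ne\emptyset$. For convex data, (C1) and uniqueness of the barycenter show that $\mathcal M$ is a single point, with $\mu_*$ as stated.

### 4.3 Balancing

In case (T), the bounds (9) and (10) prove the theorem.

In the other cases, use Lemma 3.1 with $r=\frac12$. Let $\psi^\circ$ denote the action $\psi^*$ with $2+\gamma^2/2$ replaced by $2$. For $|b|\le\frac12$, the two actions of $\psi_b$ differ by a deterministic $O(\gamma^2)$. It therefore suffices to prove the LDP for $\psi_{b(\nu)}^\circ(u,\nu)$.

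Let $\mathcal C$ be closed, and let $\mathcal C_0$ be its balanced part. On $\Omega_{1/2}$, the event $\psi^\circ_{b(\nu)}(u,\nu)\in\mathcal C$ implies
$$(u,\nu)\in\bigcup_{|b|\le1/2}\psi_{-b}^\circ\,\mathcal C_0 .$$
This set is closed and is contained in $\{|\nu(f)|\le\frac12\}$. By (6), the infimum of $J$ on it equals the infimum on $\mathcal C_0$. So (10) gives the upper bound.

Let $\mathcal O$ be open and contain a balanced pair $(u_h,\mu_h)$. Since $b(\cdot)$ is continuous at $\mu_h$, all nonatomic pairs near $(u_h,\mu_h)$ satisfy $|b|\le\frac12$ and $\psi_b^\circ(u,\nu)\in\mathcal O$. So (9) gives the lower bound.

Applied to the whole space, these bounds give $\gamma^2\log\mathbb L(\Omega_{1/2})\to-J_*$. Normalizing completes the proof. ∎

## 5. Uniform integrability

From now on, assume either that the data are convex or that the more general hypothesis of Theorem 3 holds. Put
$$\tilde J(h)=J(h)+|\mu_h(f)|^2 .$$
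Its minimum is $J_*$, attained exactly on $\mathcal M$.

**Lemma 5.1 (quadratic gap).** The set $\mathcal M$ is finite. For every $R$ there is $c\in(0,\frac12)$ such that
$$\tilde J(h)-J_*\ge c\operatorname{dist}(h,\mathcal M)^2\qquad\text{whenever }\mathcal A(h)\le R .$$

*Proof.* At $h\in\mathcal M$, the Hessian of $\tilde J$ is
$$k\mapsto\sum_j(1-2/\lambda_j)\langle k,\tilde e_j\rangle^2+2|\mu_h(fk)|^2 .$$
It is bounded below by a positive multiple of $\|k\|^2$. In (T) this holds because $\lambda_1>2$, by (C2) or by hypothesis. In (F) and (R), the last term controls the eigenspace of $2$, by (C2). So the inequality holds near each point of $\mathcal M$, and these points are isolated.

The functional $\tilde J-\frac12\|\cdot\|^2$ is sequentially weakly continuous. Hence a weakly convergent minimizing sequence has its limit in $\mathcal M$, and its norms converge to the norm of the limit. Such a sequence therefore converges strongly. By (11), $\mathcal M$ is then compact, and so finite.

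Suppose the inequality fails. Then there are $h_j$ with $\mathcal A(h_j)\le R$ and $\tilde J(h_j)-J_*<j^{-1}\operatorname{dist}(h_j,\mathcal M)^2$. Since $\tilde J(h_j)\ge\frac12\|h_j\|^2-\beta\log R$, the sequence is bounded, and so it is minimizing. A subsequence converges strongly to a point of $\mathcal M$. This contradicts the local inequality. ∎

For $h\in\mathcal M$, let $V_h$ be the event that $h$ maximizes $\langle\gamma X,h'\rangle-\frac12\|h'\|^2$ over $h'\in\mathcal M$. These events form a partition, up to null sets.

Fix $h\in\mathcal M$, and write $\mu=\mu_h$ and $M=M^\mu$. Let $Y_j(\cdot)$ be the chaos coefficients of $M$, and put $Y_j=Y_j(1)$. Since $h=\beta G\mu$, we have $\langle X,h\rangle=\beta Y_1$. The Cameron–Martin formula and (G3) give, for $F\ge0$,
$$\mathbb L\big[F(X);V_h\cap\Omega_\gamma\big]=\mathcal A(h)\,e^{-J_*/\gamma^2}\,\mathbb E\big[F(X+h/\gamma)\,W_\gamma;E_\gamma\big].\tag{12}$$
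Here
$$W_\gamma=M(1)^pe^{-\beta Y_1/\gamma},\qquad E_\gamma=\{X+h/\gamma\in V_h\cap\Omega_\gamma\}.$$
After this shift,
$$u=u_h+\gamma X-\log M(1),\qquad \nu=M/M(1).\tag{13}$$

**Proposition 5.2.** There are $s>1$ and events $\mathcal G_\gamma$, with $\mathbb P(\mathcal G_\gamma^c)=O(\gamma^\ell)$ for every $\ell$, such that
$$\mathbb E[W_\gamma;E_\gamma\setminus\mathcal G_\gamma]=O(e^{-1/\gamma^2}),\qquad \mathbb E[W_\gamma^s;E_\gamma\cap\mathcal G_\gamma]=O(1).$$

*Proof.* **Step 1: the good event.** By (3), (7) and (12), we can fix $R\ge2$ such that, for small $\gamma$,
$$\mathbb E\big[W_\gamma;E_\gamma,\ M(1)\notin[R^{-1},R]\big]\le e^{-1/\gamma^2}.$$

Put $\mathbf f=(1,f)$. Choose an orthonormal basis of continuous functions such that the span of its first few elements contains $\mathcal M$ and the components of $G(\mathbf f\mu)$. For large $N$, the vector $Y_1(\mathbf f)=\langle X,G(\mathbf f\mu)\rangle$ is then $\mathcal F_N$-measurable. Let $D_N$ be as in Lemma 2.1 with $g=\mathbf f$ and $\rho=\mu$, and set
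$$\mathcal G_\gamma=\big\{M(1)\in[R^{-1},R],\ |D_N|\le(2R)^{-1}\big\}.$$

On $\{M(1)\le R\}$ we have $W_\gamma\le R^pe^{-\beta Y_1/\gamma}$. The $L^2$ norm of this bound is $R^pe^{\|h\|^2/\gamma^2}$, which does not depend on $N$. For large $N$, Cauchy–Schwarz and Lemma 2.1(a) give the first estimate. Parts (a) and (c) of that lemma give the bound on $\mathbb P(\mathcal G_\gamma^c)$.

**Step 2: a pointwise bound.** Work on $E_\gamma\cap\mathcal G_\gamma$, and put $k=\gamma X_N$. Here $\mathbb E[M(1)\mid\mathcal F_N]$ lies in $[(2R)^{-1},2R]$. By (G2), once $\gamma$ is small in terms of $N$,
$$(2R)^{-1}\le\mu(e^k)\le3R,\qquad |M(\mathbf f)-\mu(\mathbf fe^k)|\le|D_N|+C_N\gamma^2 .$$

Consider the function $\Phi(y_0,y)=\beta\log y_0-|y/y_0|^2$ on the convex set
$$\{(2R)^{-1}\le y_0\le3R,\ |y|\le y_0\}.$$
It has a Lipschitz constant $L$ there that does not depend on $N$. Both $M(\mathbf f)$ and $\mu(\mathbf fe^k)$ lie in this set.

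By (7), $|M(f)/M(1)|\le\gamma$. By the choice of basis, $\gamma Y_1=\mu(k)$. Therefore
$$\begin{aligned}
\gamma^2\log W_\gamma&\le\Phi(M(\mathbf f))-\beta\mu(k)+\gamma^2(1+\log R)\\
&\le\Phi(\mu(\mathbf fe^k))-\beta\mu(k)+L|D_N|+C_N\gamma^2\\
&=\tfrac12\|k\|^2-\big(\tilde J(h+k)-J_*\big)+L|D_N|+C_N\gamma^2,
\end{aligned}$$
where the last line uses (4).

Since $\mathcal M\subset\operatorname{span}(e_1,\dots,e_N)$, the condition $X+h/\gamma\in V_h$ says that $\operatorname{dist}(h+k,\mathcal M)=\|k\|$. Also $\mathcal A(h+k)\le3R\,\mathcal A(h)$. Lemma 5.1 now gives a constant $c\in(0,\frac12)$, **independent of $N$**, such that
$$W_\gamma\le e^{C_N}\exp\Big((\tfrac12-c)\sum_{j\le N}\xi_j^2\Big)\exp\big(L|D_N|/\gamma^2\big).\tag{14}$$

**Step 3: integration.** Choose $s>1$ with $s^2(1-2c)<1$. The Gaussian factor in (14) lies in $L^{s^2}$ and does not depend on $\gamma$. Since $s$ and $L$ do not depend on $N$, we can now fix $N$ so large that Lemma 2.1(b) applies with $K=Ls^2/(s-1)$. Raise (14) to the power $s$, and apply Hölder's inequality with exponents $s$ and $s/(s-1)$. This proves the second estimate. ∎

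A similar use of Hölder's inequality, separating a smooth part from a singular part, appears for the logarithmic gas in [DGR].

## 6. Proofs of Theorems 2 and 3

### 6.1 The limiting density

By Lemma 2.1(c), $\log W_\gamma\to S_0:=\beta(Y_2-\frac12Y_1^2)$ in probability. Put $\eta_j=\langle X,\tilde e_j\rangle$. Then
$$Y_1=\sum_j\mu(\tilde e_j)\eta_j,\qquad Y_2=\tfrac12\sum_{i,j}\mu(\tilde e_i\tilde e_j)(\eta_i\eta_j-\delta_{ij}),\qquad \mathbb EY_1^2=\|h\|^2/\beta^2 .$$
By (5) and $\mu(\varphi_j)=0$,
$$S_0=\sum_j\frac{\eta_j^2-1}{\lambda_j}-\frac{\|h\|^2}{2\beta},\qquad X-Y_1=\sum_j\sqrt{2\pi/\lambda_j}\;\eta_j\varphi_j.\tag{15}$$
In particular $\sum_j\lambda_j^{-2}<\infty$, because $S_0\in L^2$.

Put $B=\frac3{2a}Y_1(f)$, which vanishes in case (T). In (F) and (R), $B$ is a nondegenerate Gaussian vector that depends only on the $\eta_j$ with $\lambda_j=2$. Since $\mu_*(ff^{\mathsf T})=\frac13\mathrm{Id}$, the terms with $\lambda_j=2$ in the second series of (15) add up to
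$$3\,Y_1(f)\cdot f=2aB\cdot f.\tag{16}$$

By Lemma 2.1(c), the measure in (13) satisfies $\nu\to\mu$ and $\nu(f)/\gamma\to Y_1(f)$ in probability. By (8), $b(\nu)/\gamma\to B$ in probability. A Gaussian tail bound shows that $\mathbb P(X+h/\gamma\notin V_h)$ is exponentially small in $\gamma^{-2}$. Hence $\mathbf 1_{E_\gamma}\to\mathbf 1_{\{|B|\le1\}}$ in probability. Proposition 5.2 now gives
$$W_\gamma\mathbf 1_{E_\gamma}\longrightarrow e^{S_0}\mathbf 1_{\{|B|\le1\}}\qquad\text{in }L^1(\mathbb P).\tag{17}$$

For $\lambda>2$, weighting a standard Gaussian $\eta$ by $e^{(\eta^2-1)/\lambda}$ gives a centered Gaussian of variance $\lambda/(\lambda-2)$. The total mass of this weight is $[(1-2/\lambda)e^{2/\lambda}]^{-1/2}$. Since $\sum_j\lambda_j^{-2}<\infty$, the product of these weights over $\lambda_j>2$ converges in $L^1$, by Kakutani's theorem. So under the normalized limit in (17), the $\eta_j$ with $\lambda_j>2$ are independent centered Gaussians of variance $\lambda_j/(\lambda_j-2)$.

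### 6.2 Proof of Theorem 2

Here $\mathcal M=\{h\}$. By Lemma 3.1 and (12), $\mathbb Q_\gamma$ is the law of $\psi_{b(\nu)}^*(u,\nu)$ under the normalized measure $W_\gamma\mathbf 1_{E_\gamma}\mathbb P$, with $(u,\nu)$ as in (13).

In (F) and (R), using the cylinder coordinate $t$ directed along $b$,
$$u_*\circ\psi_b+2\log|\psi_b'|-u_*=2\log\frac{\cosh(at)}{\cosh(a(t+|b|))}=-2a\,b\cdot f+O(|b|^2),$$
uniformly on the sphere. So in all three cases,
$$\psi_b^*u-u_*=-2a\,b\cdot f+\gamma X\circ\psi_b-\log M(1)+O(|b|^2+\gamma^2|b|).\tag{18}$$

Composition with $\psi_b$ is strongly continuous in $b$ on $H^{-1}$. Taking $b=b(\nu)$ and using (15) and (16), we obtain
$$\gamma^{-1}(\psi_{b}^*u-u_*)\longrightarrow X-Y_1-2aB\cdot f=\sum_{\lambda_j>2}\sqrt{2\pi/\lambda_j}\;\eta_j\varphi_j$$
in $\mathbb P$-probability. Combining this with (17) and the variances found in §6.1 proves the theorem. ∎

### 6.3 Proof of Theorem 3

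In case (T), $\Omega_\gamma$ is the whole space. By (12), it suffices to expand $\mathbb E[W_\gamma;E_\gamma]$ for each $h\in\mathcal M$. By Proposition 5.2, we may replace $E_\gamma$ by $E'_\gamma=E_\gamma\cap\mathcal G_\gamma$. The complement of $E_\gamma'$ has probability $O(\gamma^\ell)$ for every $\ell$. By Fatou's lemma, $e^{S_0}\in L^s$.

On $E_\gamma'$ we have $M(1)\in[R^{-1},R]$. Taylor's formula for the logarithm and Lemma 2.1(c) give
$$\log W_\gamma=\sum_{j<\ell}\gamma^jS_j+O(\gamma^\ell)\qquad\text{in }L^q(E'_\gamma)\text{ for every }q<\infty .$$
Each $S_j$ is a polynomial in the $Y_i$. The expansion is invariant under $(\gamma,X)\mapsto(-\gamma,-X)$, so $S_j(-X)=(-1)^jS_j(X)$.

Now apply the inequality
$$\Big|e^x-e^y\sum_{i<\ell}\frac{(x-y)^i}{i!}\Big|\le|x-y|^\ell(e^x+e^y)$$
with $x=\log W_\gamma$ and $y=S_0$. Hölder's inequality and the two $L^s$ bounds yield
$$\mathbb E[W_\gamma;E_\gamma]=\sum_{j<\ell}\gamma^j\,\mathbb E[e^{S_0}P_j]+O(\gamma^\ell).$$
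Here $P_0=1$, and $P_j$ is a polynomial in the $Y_i$ with $P_j(-X)=(-1)^jP_j(X)$. The odd terms vanish by symmetry. The value of $\mathbb Ee^{S_0}$ follows from §6.1. Summing (12) over $h\in\mathcal M$ gives the theorem. ∎

## 7. The maximum embedding and the metric

### 7.1 Proof of Theorem 4

Use the representation of §6.2. On the cylinder, the field (13) is $u+(2+\gamma^2/2)\log\operatorname{sech}t$. Up to an additive constant, its circle average is
$$\gamma\mathsf B_t-2\log\cosh(at)-\tfrac{\gamma^2}2\log\cosh t .$$
Here $\mathsf B$ is the circle-average process of $X$ minus its value at $0$. Under $\mathbb P$, it is a standard two-sided Brownian motion. Let $\tau$ be the almost surely unique maximizer. The maximum embedding is $\psi_\tau^*(u,\nu)$.

We use the cube-root scaling argument of [KP]; the scale $\gamma^{2/3}$ is also noted in [FT]. By Brownian scaling, $\gamma^{-2/3}\tau$ has the $\mathbb P$-law of $\operatorname{argmax}_s(\mathsf B_s-g_\gamma(s))$, where
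$$g_\gamma(s)=\gamma^{-4/3}\Big(2\log\cosh(a\gamma^{2/3}s)+\tfrac{\gamma^2}2\log\cosh(\gamma^{2/3}s)\Big).$$
We have $g_\gamma(s)\to a^2s^2$ locally uniformly, and $g_\gamma(s)\ge c\min(s^2,|s|)$ with $c>0$ independent of $\gamma\le1$. Almost surely, $\mathsf B_s=o(|s|)$ at infinity and $\mathsf B_s-a^2s^2$ has a unique maximizer. So the maximizers converge, and $\gamma^{-2/3}\tau\Rightarrow a^{-4/3}\mathsf C$ under $\mathbb P$.

We check that the weight does not change this limit. Let $\Theta$ be the normalized limit in (17), and let $\mathcal B_\epsilon$ be generated by $(\mathsf B_t)_{|t|\le\epsilon}$. With probability tending to one, $\tau$ equals the maximizer over $[-\epsilon,\epsilon]$, which is $\mathcal B_\epsilon$-measurable. Hence, for bounded $F$,
$$\limsup_{\gamma\to0}\big|\mathbb E[F(\gamma^{-2/3}\tau)(\Theta-1)]\big|\le\|F\|_\infty\,\big\|\mathbb E[\Theta\mid\mathcal B_\epsilon]-1\big\|_{L^1}.$$
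The right side tends to zero with $\epsilon$, by backward martingale convergence and Blumenthal's law. By (17), $\gamma^{-2/3}\tau$ has the same limit under the weighted law.

Finally, (18) with $b=\tau$ gives
$$\gamma^{-2/3}(\psi_\tau^*u-u_*)=-2a\,\gamma^{-2/3}\tau\,f+o(1)$$
in probability. Also $\psi_\tau^*\nu\to\mu_*$, because $\tau\to0$ and $\nu\to\mu_*$. ∎

### 7.2 Proof of Corollary 5

We use three facts about the $\gamma$-LQG metric.

1. It is a locally determined, conformally covariant length metric. Adding a continuous function $g$ to the field multiplies its length element by $e^{\gamma g/d_\gamma}$, where $d_\gamma$ is the LQG dimension [GM].
2. $d_\gamma\to2$ as $\gamma\to0$ [DG].
3. With a deterministic normalization, the metric of the whole-plane GFF converges locally uniformly in probability to the Euclidean metric [Ka, Theorem 1.7].

In case (R) we have $h=0$, and $|b|\le\gamma$ on $E_\gamma$. By (17), it suffices to prove the convergence under $\mathbb P$ for the metric $\mathfrak d$ of the field $u/\gamma=X-\gamma^{-1}\log Z$.

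In each of the two stereographic charts, this field is a whole-plane GFF plus a continuous function $g_\gamma$, which includes the coordinate-change term. By fact 2, $e^{\gamma g_\gamma/d_\gamma}\to2/(1+|z|^2)$ locally uniformly in probability. This limit is the round length element.

Let $d$ be the round distance, and fix a small $\epsilon>0$. Choose $r\le\epsilon$ so that every round ball of radius $4r$ lies in $\{|z|<2\}$ in one of the charts, with $2/(1+|z|^2)$ constant on it up to a factor $1+\epsilon$. By facts 1 and 3,
$$\mathfrak d(x,y)=(1+O(\epsilon))\,d(x,y)+o(1)$$
in probability, uniformly over $d(x,y)\le r$. For the upper bound, nearly shortest GFF paths from $x$ to $y$ stay in the ball of radius $4r$ about $x$. For the lower bound, stop any path when it reaches $y$ or leaves that ball.

For general $x$ and $y$, cut a round geodesic into at most $\pi/r+1$ pieces of length at most $r$. This gives the upper bound. Any path from $x$ to $y$ makes at least $\lfloor d(x,y)/r\rfloor$ successive displacements of round size $r$. This gives the lower bound.

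Thus $\sup|\mathfrak d-d|\le O(\epsilon)+o(1)$ in probability, and $\epsilon$ is arbitrary. Together with $\nu\to\sigma$, this proves the corollary. ∎
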